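\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[]{A local proof of a criterion for non-density of integral points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the criterion of Garcia-Fritz and Pasten for Zariski degeneration of integral points over $\Q$ and quadratic imaginary fields. It consists of one inequality for rational points, which is checked locally on a compact space directly from the definitions. Integrality enters only at the last step. The same argument yields a lower bound for counting functions over any number field.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

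\section{Introduction}

\subsection{Non-density of integral points}
By Siegel's theorem, sets of integral points on a hyperbolic affine curve over a number field are finite. The expected statement in higher dimension is the Lang--Vojta conjecture, according to which integral points on a variety of log-general type are never Zariski dense. Most of the known cases concern the complement of a divisor $D=\sum_j D_j$ with many components in a projective variety $X$.

Over $\Q$ and over quadratic imaginary fields, the method of Runge \cite{Runge} needs fewer components. Levin \cite{Levin0} developed it in all dimensions; over these fields his theorem applies when the $D_j$ have no common point. Le Fourn \cite{LeFourn} allowed common points, restricting attention to the integral points that stay away from them. Levin and Wang \cite{LW} treated $\dim X$ nef divisors meeting transversally in rational points, under further geometric conditions. Garcia-Fritz and Pasten \cite{GFP} then found a single Diophantine condition that suffices: rational points should not come too close to $\cap_j D_j$ in terms of their height.

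The purpose of this note is to simplify the proof of that criterion, with no change in its hypotheses or conclusions.

\subsection{Approximation of points}
Consider a smooth projective variety $X$ over a number field $L$. For a place $v$ of $L$ put $\|\cdot\|_v=|\cdot|_v^{[L_v:\Q_v]/[L:\Q]}$. With this normalization, $h(E,-)$ denotes a height for a divisor $E$, and $m_v(V,-)$ denotes a local height at $v$ for a closed subscheme $V\subsetneq X$, both defined over $L$; see \cite{Silverman}. Given a finite set of places $S$, the proximity function of $V$ and the counting function of an effective divisor $E$ are
$$
m_S(V,x)=\sum_{v\in S}m_v(V,x),\qquad N_S(E,x)=h(E,x)-m_S(E,x).
$$
As in \cite{GFP}, the \emph{approximation coefficient} $\tau_S(V,E)\in[0,\infty]$ is the infimum of the numbers $\tau\ge 0$ for which
$$
m_S(V,x)\le \tau\cdot h(E,x)+O(1)
$$
on the $L$-rational points of some dense Zariski open subset of $X$. The subscript $\infty$ means that $S$ is the set of Archimedean places.

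\subsection{The criterion}
A set $\Phi\subseteq (X-D)(L)$ is \emph{$D$-integral} when $N_\infty(D,-)$ is bounded on $\Phi$. The result to be proved is \cite[Theorem 1.1]{GFP}.

\begin{theorem}[Main Criterion of Garcia-Fritz and Pasten]\label{ThmMC}
Suppose that $k$ is $\Q$ or a quadratic imaginary field, and that $X$ is an $n$-dimensional smooth projective variety over $k$. Let $D=D_1+\dots+D_n$ be a simple normal crossings divisor on $X$, with each $D_j$ non-zero, effective, reduced and defined over $k$. Assume that
\begin{equation}\label{EqnHyp}
\tau_\infty(Y,D_j)<1
\end{equation}
for all $j$ and all components $Y$ over $k$ of the finite scheme $D_1\cap\dots\cap D_n$. Then there is a Zariski closed set $Z_0\subsetneq X$ such that every $D$-integral set $\Phi\subseteq (X-D)(k)$ satisfies
\begin{equation}\label{EqnMC}
\min_{1\le j\le n}h(D_j,x)=O(1)\qquad\mbox{for }x\in\Phi-Z_0(k).
\end{equation}
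Moreover:
\begin{itemize}
\item[(i)] If all the $D_j$ have positive Kodaira--Iitaka dimension, then no $D$-integral set is Zariski dense.
\item[(ii)] If all the $D_j$ are big, then there is a Zariski closed set $Z\subsetneq X$ such that $\Phi-Z(k)$ is finite for every $D$-integral set $\Phi$.
\end{itemize}
\end{theorem}

The proof is in Section \ref{SecProof}. Let us compare it with the one in \cite[Section 2]{GFP}, which is the only earlier proof known to us and is already short. That argument works with one integral point $x$ at a time. It separates the components of $\cap_jD_j$, so that at most one is close to $x$, and compares the proximity to that component with the proximity to the whole intersection. It then selects the divisor farthest from $x$, isolates its height by cancelling the other $n-1$ terms in the integrality relation, bounds this height, and finally identifies it with the minimum in \eqref{EqnMC}.

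We prove instead that
$$
\min_j m_\infty(D_j,x)\le \tau\cdot\min_j h(D_j,x)+O(1),\qquad \tau<1,
$$
for \emph{all} rational points outside $Z_0$. This can be checked locally in the Archimedean topology, and locally it is either trivial or the hypothesis itself. On integral points the two minima agree up to $O(1)$, and so they are bounded. Thus there are no choices depending on $x$ and there is no cancellation. We need neither the separation of components nor a proximity function for their union.

The underlying ideas are not ours. The trivial local case is Runge's principle, in the form used in \cite{Levin0,LeFourn}. Reading $\min_j m_\infty(D_j,-)$ as a proximity to the intersection, and playing it against \eqref{EqnHyp}, is the idea of \cite{GFP}. Transversality was used earlier for a similar purpose in \cite{LW} and in Levin's non-Archimedean Second Main Theorem \cite{LevinSMT}. Compactness arguments are classical in the theory of Weil functions \cite[Chapter 10]{Lang}. What we contribute is the shorter deduction.

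\subsection{An application of the argument}
The local argument uses neither integrality nor any special property of the field. Together with the pigeonhole argument of Levin \cite{Levin0,LevinBaker} it gives the following, which is proved in Section \ref{SecPlaces} and is not used for Theorem \ref{ThmMC}.

\begin{theorem}[Several places]\label{ThmPlaces}
Let $S$ be a non-empty finite set of places of a number field $L$, and let $X$ be an $n$-dimensional smooth projective variety over $L$. Let $D=D_1+\dots+D_r$ be a simple normal crossings divisor, with each $D_j$ non-zero, effective and defined over $L$, and with $r>(n-1)\cdot\#S$. For each $v\in S$ let $\tau_v\ge 0$ be a real number with $\tau_{\{v\}}(Y,D_j)<\tau_v$ for all $j$ and all components $Y$ of intersections of $n$ of the divisors $D_1,\dots,D_r$. Then there is a Zariski closed set $Z_0\subsetneq X$ such that
$$
\Big(1-\sum_{v\in S}\tau_v\Big)\min_{1\le j\le r}h(D_j,x)\le N_S(D,x)+O(1)\qquad\mbox{for }x\in (X-Z_0)(L).
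$$
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the Main Criterion}\label{SecProof}

\subsection{Local heights}
We use two properties that come with the construction of local heights over any number field $L$; see \cite[Chapter 10]{Lang} and \cite{Silverman}.
\begin{itemize}
\item[(A)] For an effective divisor $E$, the functions $m_S(E,-)$, $N_S(E,-)$ and $h(E,-)$ are bounded below on $(X-E)(L)$, and they are additive in $E$ up to $O(1)$.
\item[(B)] If $g_1,\dots,g_s$ generate the ideal of $V$ on a Zariski open subset of $X$ containing $P\in X(L_v)$, then
$$
m_v(V,x)=\min_i\big(-\log\|g_i(x)\|_v\big)+O(1)
$$
for $x\in (X-V)(L)$ in some $v$-adic neighborhood of $P$. In particular, $m_v(V,-)$ is bounded near any $P\notin V$.
\end{itemize}
The generators in (B) are arbitrary, since any two systems of generators are linear combinations of each other with coefficients bounded near $P$.

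\subsection{The height bound}\label{SecBound}
Let the notation be that of Theorem \ref{ThmMC}, so that $\infty$ is a single place.

\begin{proof}[Proof of \eqref{EqnMC}]
Put $t(x)=\min_j h(D_j,x)$, which is bounded below outside $D$ by (A). There are finitely many pairs $(Y,j)$, so \eqref{EqnHyp} provides $0\le\tau<1$ and a Zariski closed set $Z_0\subsetneq X$ containing $D$ such that, on $(X-Z_0)(k)$,
\begin{equation}\label{EqnY}
m_\infty(Y,x)\le \tau\cdot t(x)+O(1)\qquad\mbox{for each }Y.
\end{equation}
We claim that on the same set
\begin{equation}\label{EqnKey}
\min_j m_\infty(D_j,x)\le \tau\cdot t(x)+O(1).
\end{equation}
As $X(k_\infty)$ is compact, it is enough to check this near each $P\in X(k_\infty)$. If $P$ is outside some $D_j$, the left side is bounded above near $P$. Otherwise $P$ lies on some $Y$. By the normal crossings condition, local equations of $D_1,\dots,D_n$ form a regular system of parameters at $Y$, so they generate the ideal of $Y$ near $P$. By (B), the left sides of \eqref{EqnY} and \eqref{EqnKey} then agree near $P$ up to $O(1)$. This proves the claim.

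By (A), the functions $N_\infty(D_j,-)$ are bounded below and have bounded sum on $\Phi$, so each is bounded on $\Phi$. Hence on $\Phi-Z_0(k)$ the claim reads $t(x)\le\tau\cdot t(x)+O(1)$, which gives $t(x)=O(1)$.
\end{proof}

\subsection{Zariski degeneration}
For completeness we include the standard deduction of the last two assertions, which is left to the reader in \cite{GFP}; compare the proof of \cite[Theorem 4]{Levin0} (arXiv numbering).

\begin{proof}[Proof of (i) and (ii)]
Choose $a_j\ge 1$ so that the image of the rational map $\phi_j$ given by a $k$-basis of $H^0(X,\Ocal(a_jD_j))$ has dimension equal to the Kodaira--Iitaka dimension of $D_j$. This map is regular outside $D_j$, and there the Weil height of its values satisfies
$$
h(\phi_j(x))\le a_j\cdot h(D_j,x)+O(1).
$$
(On the blow-up of the base scheme, $a_jh(D_j,-)-h\circ\phi_j$ is a height for an effective Cartier divisor lying over $D_j$.) By \eqref{EqnMC} and the finiteness of the set of $k$-rational points of bounded height in projective space, $\Phi-Z_0(k)$ is covered by finitely many fibres of $\phi_1,\dots,\phi_n$.

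In case (i) each $\phi_j$ is non-constant, so these fibres are not dense. In case (ii) each $\phi_j$ has finite fibres on a dense open set $U_j\subseteq X-D_j$, and we take $Z=Z_0\cup\bigcup_j(X-U_j)$, which does not depend on $\Phi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Several places}\label{SecPlaces}

\begin{proof}[Proof of Theorem \ref{ThmPlaces}]
Put $t(x)=\min_{1\le j\le r}h(D_j,x)$. Choose a Zariski closed set $Z_0\subsetneq X$ containing $D$, outside which $m_v(Y,x)\le\tau_v\cdot t(x)+O(1)$ for all $v\in S$ and all $Y$. The passage from \eqref{EqnY} to \eqref{EqnKey} applies word for word to the compact space $X(L_v)$ and to any $n$ of the divisors. So there is a constant $C$ such that, for every $x\in (X-Z_0)(L)$ and every $v\in S$, the inequality
$$
m_v(D_j,x)\le\tau_v\cdot t(x)+C
$$
fails for at most $n-1$ indices $j$. Since $r>(n-1)\cdot\#S$, for each $x$ some index $j$ satisfies it at all $v\in S$. For this index, (A) gives
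\[
t(x)\le m_S(D_j,x)+N_S(D_j,x)\le \Big(\sum_{v\in S}\tau_v\Big)t(x)+N_S(D,x)+O(1).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
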